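\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal B}
\newcommand{\calS}{\mathcal S}
\newcommand{\Sull}{\mathrm{Sull}_1}
\newcommand{\wSull}{\widetilde{\mathrm{Sull}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\gl}{\mathbin{\#}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bB}{\overline B}

\title[Open/closed Hochschild actions from the gluing of cells]
{Open/Closed Hochschild Actions\\ from the Gluing of Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kaufmann's theorem that the cellular chains of the
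open/closed Sullivan quasi-PROP form a dg-PROP which acts on brane labelled
Hochschild complexes. The bar complexes are exhibited as quotients of
decorated cellular chains, so that the action, signs included, is inherited
from the gluing of surfaces. No commutativity is needed. The Euler condition,
a hypothesis of the original theorem, turns out to hold automatically.
\end{abstract}

\maketitle

\section{Introduction}

String topology \cite{CS} has an algebraic counterpart, in which Sullivan
diagrams act on the Hochschild complex of a Frobenius algebra
\cite{TZ,K1,K2}. Starting from the arc model of \cite{KP}, Kaufmann \cite{K}
extended this action to open strings ending on branes. In his theory a closed
string carries the Hochschild complex of an algebra $A$, and an open string
carries a two-sided bar complex $B(A_S,A,A_T)$.

The proof in \cite{K} passes through discretized arc graphs. It checks their
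gluings case by case and adapts the arguments of \cite{K1,K2} for associativity
and for the differential. It assumes an Euler condition $(E)$, and its formula
for the correlators requires $A$ to be commutative. Here we prove the main
theorem \cite[Theorem~1]{K} directly, with neither assumption.

Our results are the following.

\begin{mainthm}\label{main}
Let $\calB$ be a set of branes.
\begin{enumerate}
\item[(a)] The Sullivan spaces $\wSull$ form an open/closed colored, brane
labelled topological quasi-PROP. The subspace $\Sull$ is a CW complex, a
deformation retract, and closed under composition. Its cellular chains form a
dg-PROP $\calS$.
\item[(b)] For every basic $\calB$-Frobenius algebra, $\calS$ acts as an
open/closed colored, brane labelled dg-PROP on the normalized brane labelled
Hochschild cochain complexes. If $A$ is commutative, the operations are given
by the correlators $Y^{\rm i/o}$ of \cite{K}, with signs determined by the
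orientations of the cells.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{euler}
Every basic $\calB$-Frobenius algebra satisfies the Euler condition $(E)$.
\end{mainthm}

In \cite{K} the open complexes are not normalized. Remark~\ref{unnormalized}
explains why we normalize them and deduces the unnormalized statement.

The proof rests on three observations. First, the two bracketings of a triple
composite are joined by a homotopy which preserves skeleta, so they agree on
cellular chains. Second, a single identity turns the contraction of two brane
variables into a contraction of two variables in $A$. Third, evaluating the
complement of an arc graph maps decorated cellular chains \emph{onto} the bar
complexes, and this map is compatible with gluing. Every axiom of the action
then descends from the same axiom for cells. In particular, we never compute
the differential of an operation or the composite of two operations.

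The closest earlier work is that of Wahl and Westerland \cite{WW}. They obtain
the closed action from composition in a category whose morphism complexes are
themselves Hochschild complexes; see \cite{BSZ} for an $\infty$-categorical
development. Our third step is an elementary form of their idea. Their open
sector is the algebra itself rather than the brane labelled bar complexes, and
we do not need their functorial Hochschild construction or bar resolutions.
Formula \eqref{cor} below is the usual one of open topological field theory,
cf.\ \cite{LP}. Kaufmann \cite{K22} used that theory to remove commutativity in
the closed sector. That a homotopy associative composition can be strictly
associative on cells is known from cacti \cite{Kc} and from \cite{K1}, and
Lemma~\ref{cells} is a prismatic subdivision in the manner of \cite{MS}.
Lemma~\ref{corner} is a form of the familiar fact that the adjoint of an
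algebra map is a coalgebra map \cite[Lemma~2.18]{KR}. None of these results is
assumed. The proof of Theorem~\ref{main} uses only the elementary topology of
surfaces and cellular homology.

Section~\ref{review} recalls the spaces, and Section~\ref{geo} proves
Theorem~\ref{main}(a). Section~\ref{alg} sets up the algebra and proves
Theorem~\ref{euler}. The correlators are treated in Section~\ref{correlators}
and the action in Section~\ref{action}. We end with an outlook and an appendix
on conventions for PROPs.

\section{Review of the Sullivan spaces}\label{review}

The objects in this section are those of \cite{KP,K}.

\subsection{Arc graphs}

A \emph{windowed surface} is a compact oriented surface, each of whose
components has boundary, with finitely many marked points. Every boundary
circle contains at least one of them, and those in the interior are called
\emph{punctures}. Each marked point $p$ has a label $\beta(p)\subset\calB$. The
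marked points divide the boundary into \emph{windows}. A boundary point
labelled $\varnothing$ must be alone on its circle, and its window is
\emph{closed}. The other boundary marked points are \emph{corners}, and the
other windows are \emph{open}.

Each window is declared to be ``in'' or ``out''. We direct the out windows along
the boundary orientation and the in windows against it. The \emph{color} of an
open window is the pair $(S,T)$ of labels at its start and end. Closed windows
have a color of their own.

Let $I$ and $O$ be finite lists of colors. An \emph{arc graph} of type $(I,O)$
is such a surface, with in windows indexed by $I$ and out windows by $O$,
together with finitely many disjoint arcs. Each arc runs from an in window to
an out window and avoids the marked points. Graphs are taken up to
homeomorphisms preserving the orientation, the labels and the indexing.

A window is \emph{active} if it meets an arc, and a graph is of \emph{Sullivan
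type} if all its in windows are active. Two arcs are \emph{parallel} if they
are opposite sides of a rectangle which contains no marked point and whose
other two sides lie in windows. A graph without parallel arcs is
\emph{reduced}. By our choice of directions, parallel arcs occur in the same
order at both of their windows.

Number the arcs at a window $0,\dots,n$. The interval between the arcs $j-1$
and $j$ is the $j$th \emph{inner gap}. At an in window $w$ we let $d^w_j$ erase
the $j$th arc (if $n\ge1$) and $s^w_j$ double it. A graph is not reduced
exactly if it has the form $s_j^w\Gamma$.

\subsection{Weights and cells}

A \emph{weighted family} $\alpha$ is an arc graph with nonnegative weights on
its arcs, modulo two moves. An arc of weight zero may be erased, and an arc may
be \emph{subdivided} into parallel copies of the same total weight. Each family
has a unique reduced representative with positive weights. We let $\dim\alpha$
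be the number of inner gaps of this representative at in windows, and
$\alpha(w)$ the total weight at a window $w$.

Families are topologized as a quotient of the orthants of weights. A given
surface carries only finitely many reduced graphs, so the continuity of the
maps below can be checked one tuple of graphs at a time. The space
$\wSull(I,O)$ is defined by $\alpha(w)>0$ for all $w\in I$, and $\Sull(I,O)$ by
$\alpha(w)=1$ for all $w\in I$. Rescaling the arcs at each in window gives
\[
\wSull(I,O)\cong \Sull(I,O)\times\mathbb R_{>0}^I ,
\]
so $\Sull$ is a deformation retract.

Let $\Gamma$ have $n_w+1$ arcs at each $w\in I$. Its weightings in $\Sull$ are
parametrized by $C(\Gamma)=\prod_w\Delta^{n_w}$. For reduced $\Gamma$ these are
the cells of a CW structure on $\Sull$, with faces $d_j^w\Gamma$. As
coordinates on $C(\Gamma)$ we take, for each inner gap $g$ of an in window, the
total weight $t_g$ of the arcs following $g$ in that window. Ordered first by
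window and then along the window, they give the standard orientation.

Fix a field $k$ and let $\calS(I,O)$ be the cellular chain complex over $k$. We
write $[\Gamma]$ for the oriented cell, and put $[\Gamma]=0$ if $\Gamma$ is not
reduced. The differential is the sum of the operators $\sum_j(-1)^jd^w_j$, with
the sign rule of a tensor product over $w\in I$.

\section{Geometric structures}\label{geo}

\subsection{Gluing}

Surfaces of types $(I,O)$ and $(O,P)$ are glued by identifying the two copies
of each window $v\in O$, preserving directions. The marked point of a glued
closed window is forgotten. Corners are kept, and those which end up in the
interior become punctures.

Families $\alpha$ and $\alpha'$ on these surfaces \emph{match} if
$\alpha(v)=\alpha'(v)$ for all $v\in O$. The consecutive weights at $v$ then
give two partitions of $[0,\alpha(v)]$, with one \emph{break point} for each
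inner gap. Erase the arcs of weight zero and subdivide the others according to
the common refinement. Then glue the surfaces and concatenate corresponding
arcs. We call the result $\alpha'\gl\alpha$. It is unchanged by further
matching subdivisions, or by keeping corresponding pairs of arcs of weight zero.

\begin{lem}\label{glue}
On matching families, $\gl$ is continuous and associative, and
$\dim(\alpha'\gl\alpha)\le\dim\alpha'+\dim\alpha$.
\end{lem}

\begin{proof}
Fix the two graphs. If one of them has no arc at $v$, the arcs of the other at
$v$ have weight zero and are erased. At the remaining windows there are
finitely many ways to interleave the break points. Each way defines a closed
set of weights. On this set $\alpha'\gl\alpha$ is carried by a fixed graph,
weighted by the lengths of the intervals between consecutive break points.
This proves continuity.

Given three families, subdivide the middle one at the break points of both
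neighbors, and then subdivide the outer ones to agree with it. Both
bracketings now concatenate the same triples of arcs.

Finally, every inner gap of $\alpha'\gl\alpha$ at an in window comes from an
inner gap of $\alpha$ at that window or from a break point of $\alpha'$.
\end{proof}

\subsection{The quasi-PROP and its cell model}

Let $\alpha\in\wSull(I,O)$ and $\alpha'\in\wSull(O,P)$. Put
$\rho_v=\alpha(v)/\alpha'(v)$, and let $\rho\alpha'$ be obtained by multiplying
the weights of the arcs at each $v\in O$ by $\rho_v$. The composition of
\cite{K} is
\[
\alpha'\circ\alpha=(\rho\alpha')\gl\alpha .
\]
In particular, arcs glued to an inactive window are erased. Composition is
continuous, and the composite has the same weights as $\alpha$ at the in
windows.

\begin{prop}\label{homotopy}
There is a homotopy $H_t$ from $(\alpha''\circ\alpha')\circ\alpha$ to
$\alpha''\circ(\alpha'\circ\alpha)$ such that, for every $t$, the family $H_t$
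has the same weights as $\alpha$ at the in windows and
$\dim H_t\le\dim\alpha''+\dim\alpha'+\dim\alpha$.
\end{prop}

\begin{proof}
Put $\eta=\rho\alpha'$. Both bracketings have the form
$\theta\gl\eta\gl\alpha$, where $\theta$ is a weighting of the graph of
$\alpha''$ which matches $\eta$. For $\alpha''\circ(\alpha'\circ\alpha)$ it is
the rescaling $\theta_1$ of $\alpha''$ that matches $\eta$.

For the other bracketing, let $\ell(a',a'')$ be the length of the overlap of
the intervals of the arcs $a'$ and $a''$ in the gluing $\alpha''\circ\alpha'$.
Rescaling $\alpha''\circ\alpha'$ by $\rho$ multiplies this length by
$\rho_{v(a')}$, where $v(a')$ is the in window of $a'$. Hence
\[
\rho(\alpha''\circ\alpha')=\theta_0\gl\eta,\qquad
\theta_0(a'')=\sum_{a'}\rho_{v(a')}\,\ell(a',a'').
\]
Both $\theta_0$ and $\theta_1$ are continuous in the weights and respect the
two moves. By Lemma~\ref{glue}, we can take
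$H_t=\big((1-t)\theta_0+t\theta_1\big)\gl\eta\gl\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Composition commutes strictly with disjoint unions and with reindexing the
windows. With Proposition~\ref{homotopy}, this makes $\wSull$ a topological
quasi-PROP, and $\Sull$ is closed under composition. The annulus and the disc
with one in window, one out window and one arc are strict identities in $\Sull$.

By Lemma~\ref{glue} composition on $\Sull$ is cellular, so it induces chain
maps. Let $K$ be a product of three composable spaces $\Sull$, let $L$ be the
target, and denote skeleta by superscripts. By Proposition~\ref{homotopy},
$H_t$ is a homotopy of maps of pairs $(K^d,K^{d-1})\to(L^d,L^{d-1})$ for every
$d$. The two bracketings therefore induce the same map on $H_d(K^d,K^{d-1})$,
which is the group of cellular $d$-chains.
\end{proof}

\subsection{Composition of cells}

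Let $\Gamma$ be of Sullivan type $(I,O)$ and let $m=(m_v)_{v\in O}$ be
nonnegative integers. An \emph{$m$-shuffle} $\lambda$ for $\Gamma$ consists of
a weakly increasing map $\lambda_v$ from $\{1,\dots,m_v\}$ to the arcs at $v$,
for each $v\in O$. If $v$ is inactive, this requires $m_v=0$.

Replace each arc $a$ by $1+|\lambda^{-1}(a)|$ parallel copies. The new inner
gaps are indexed by the pairs $(v,j)$ with $1\le j\le m_v$. List the new gaps
in lexicographic order, followed by the old inner gaps of the in windows. Let
$\epsilon(\lambda)$ be the sign of the permutation taking this list to the
order in which the gaps occur along the in windows.

Now let $\Gamma'$ be of type $(O,P)$, with $m_v+1$ arcs at $v$. If $v$ is
inactive in $\Gamma$, erase the single arc of $\Gamma'$ at $v$. Otherwise, copy
the arcs of $\Gamma'$ at $v$ so that both graphs have equally many arcs there
and the $j$th inner gap of $\Gamma'$ faces the new gap $(v,j)$. Gluing gives a
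graph $\Gamma'\circ_\lambda\Gamma$.

\begin{lem}\label{cells}
For reduced $\Gamma$ and $\Gamma'$ we have
$[\Gamma']\circ[\Gamma]=\sum_\lambda\epsilon(\lambda)\,
[\Gamma'\circ_\lambda\Gamma]$, summed over the $m$-shuffles for $\Gamma$.
\end{lem}

\begin{proof}
Let $U_\lambda$ be the set of interior points $(\alpha',\alpha)$ of
$C(\Gamma')\times C(\Gamma)$ at which, for all $(v,j)$, the $j$th break point
of $\rho\alpha'$ at $v$ lies strictly inside the interval of the arc
$\lambda_v(j)$. Outside these sets some arc or break point is lost, so the
image lies in a lower skeleton.

On $U_\lambda$ the composite is a positive weighting of
$\Gamma'\circ_\lambda\Gamma$. Every such weighting arises exactly once: adding
up the weights of the copies recovers $\alpha$, and the positions of the break
points then recover $\alpha'$. The coordinate of an old gap is unchanged. The
coordinate of the new gap $(v,j)$ is $\alpha(v)\,t_g$ plus a function of
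$\alpha$, where $g$ is the $j$th inner gap of $\Gamma'$ at $v$. Up to the
permutation defining $\epsilon(\lambda)$, the Jacobian is thus triangular with
positive diagonal. So $U_\lambda$ covers the interior of
$C(\Gamma'\circ_\lambda\Gamma)$ with degree $\epsilon(\lambda)$. If this graph
is not reduced, the image again lies in a lower skeleton.
\end{proof}

\section{Algebraic structures}\label{alg}

We work with $\mathbb Z/2$-graded vector spaces over $k$. A formula in elements
abbreviates an identity between even linear maps, and reordering its letters
carries the Koszul sign. In complexes of such spaces, interchanging elements of
chain degrees $n,n'$ and parities $p,p'$ gives the sign $(-1)^{nn'+pp'}$.

\subsection{Frobenius algebras}

A \emph{Frobenius algebra} is a finite dimensional unital algebra $A$ with an
even trace $\int$ such that the symmetric pairing $\int ab$ is nondegenerate.
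We write $C'\ot C''$, with summation understood, for the Casimir element
inverse to the pairing. It is symmetric and satisfies
\begin{equation}\label{casimir}
\textstyle\int aC'\cdot\int C''b=\int ab,\qquad
aC'\ot C''=C'\ot C''a,\qquad C'a\ot C''=C'\ot aC''.
\end{equation}
The first identity is the definition. The second follows by pairing both sides
with arbitrary elements, and the third by symmetry. Put
\[
\pi(a)=C'aC'',\qquad e=\pi(1),\qquad h=\pi(C')C''.
\]
By \eqref{casimir}, $\pi(a)$ is central and $\pi(ab)=\pi(ba)$. Also
$\int\pi(a)b=\int a\pi(b)$, and $\pi(za)=z\pi(a)$ for central $z$. Finally, $h$
is central, because
\begin{equation}\label{handle}
ha=\pi(aC')C''=\pi(C'a)C''=\pi(C')aC''=ah.
\end{equation}

\subsection{Branes and the Euler condition}

A \emph{basic $\calB$-Frobenius algebra} consists of Frobenius algebras $A_S$
for $S\subset\calB$ and unital algebra maps $r_S:A\to A_S$, where
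$A=A_\varnothing$, $r_\varnothing=\id$, and $A_S=0$ for $|S|\ge2$. The trace,
Casimir element and Euler element of $A_S$ are written $\int_S$,
$C_S'\ot C_S''$ and $e_S=C'_SC''_S$.

The adjoint $r_S^\dagger:A_S\to A$ is defined by
$\int a\,r_S^\dagger(x)=\int_S r_S(a)x$. It is a map of $A$-bimodules, as one
sees by pairing with an element of $A$. In particular $z_S=r_S^\dagger(e_S)$ is
central in $A$. The Euler condition of \cite{K} is
\[
(E)\qquad r_S^\dagger(xC_S')\,r_S^\dagger(C_S''y)=e\,r_S^\dagger(xy)
\quad\text{for all } x,y\in A_S .
\]

\begin{lem}\label{corner}
For $x,y\in A_S$ we have
$r_S^\dagger(xC_S')\ot r_S^\dagger(C_S''y)=r_S^\dagger(xy)\,C'\ot C''$.
\end{lem}

\begin{proof}
Apply $\int a(\,\cdot\,)\ot\int(\,\cdot\,)b$. By \eqref{casimir} for $A_S$, the
left side gives $\int_S r_S(a)\,xy\,r_S(b)$. By \eqref{casimir} for $A$, the
right side gives $\int a\,r_S^\dagger(xy)\,b$. These are equal by the
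definition of $r_S^\dagger$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euler}]
Multiply the two tensor factors in Lemma~\ref{corner} and use that $e$ is
central.
\end{proof}

\subsection{Brane labelled complexes}

For a window $w$ put
\[
B_n(w)=A\ot A^{\ot n}\ \ \text{($w$ closed)},\qquad
B_n(w)=A_S\ot A^{\ot n}\ot A_T\ \ \text{($w$ of color $(S,T)$)}.
\]
Number the factors from $0$. We call the factors $1,\dots,n$ \emph{inner} and
the others \emph{end} factors. For $0\le j\le n$, the face $d_j$ multiplies the
factors $j$ and $j+1$, using $r_S$ or $r_T$ where needed. In the closed case,
factor $n+1$ means factor $0$. The degeneracy $s_j$ inserts $1$ after factor $j$.

Let $\bB(w)$ be the quotient by the tensors with an inner factor $1$, with
differential $\sum(-1)^jd_j$. Put $\bB(I)=\bigotimes_{w\in I}\bB(w)$ and
$B_0(O)=\bigotimes_{v\in O}B_0(v)$.

The traces identify the graded dual of $\bB(w)$ with the normalized Hochschild
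cochain complex $\overline{\rm CH}{}^*(A,A)$, respectively
$\overline{\rm CH}{}^*(A,A_S\ot A_T)$ with the outer bimodule structure. These
are the \emph{brane labelled Hochschild cochain complexes}. Since $\bB(w)$ is
finite dimensional in each degree, dualizing commutes with tensor products. It
therefore suffices to construct a right action
$\bB(O)\ot\calS(I,O)\to\bB(I)$.

\section{Correlators}\label{correlators}

\subsection{The formula and the sewing rule}

A \emph{region} is a compact oriented surface $R$, each of whose components has
boundary, with labelled punctures and finitely many marked boundary points.
Such a point is either \emph{plain}, with one \emph{slot} for an element of
$A$, or a \emph{corner} labelled $S$, with two slots for elements of $A_S$. One
of these lies before the corner and one after it, in the boundary orientation.

Fill all the slots. A plain point contributes its entry as a letter, and a
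corner with entries $x,y$ contributes the letter $r_S^\dagger(xy)$. Multiplying
the letters around a boundary circle gives its \emph{word}, the empty word
being $1$. If $R$ is connected of genus $g$, with words $W_1,\dots,W_b$, put
\begin{equation}\label{cor}
\la R\ra=\int h^g\prod_{\text{punctures }p}z_{\beta(p)}\cdot
\pi(W_1)\cdots\pi(W_{b-1})\,W_b .
\end{equation}
By the properties of $\pi$, this depends neither on the starting points of the
words nor on the order of the circles. In general, multiply over the components.

There are two ways to \emph{sew} a pair of slots. In both, two short boundary
intervals are identified, reversing their orientations.
\begin{enumerate}
\item[(i)] For two plain points, identify intervals around them and forget the
points.
\item[(ii)] For corners $p,q$ with the same label, identify an interval
starting at $p$ with an interval ending at $q$. This uses up the slot after $p$
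and the slot before $q$. If $p\ne q$, the result has a corner with the two
remaining slots. If $p=q$, it has a puncture with the label of $p$.
\end{enumerate}

\begin{lem}\label{sew}
The correlator of the sewn region is obtained from $\la R\ra$ by inserting the
Casimir element into the two sewn slots.
\end{lem}

\begin{proof}
For (i), put the circles concerned last in \eqref{cor}, and let $z,z'$ collect
the other factors, which are central. If the points lie on different
components, on one circle, or on different circles of one component, then
\eqref{casimir} and \eqref{handle} give, respectively,
\[
\textstyle
\int zUC'\cdot\int z'C''V=\int zz'UV,\qquad
\int zUC'VC''=\int zU\pi(V),\qquad
\int z\,\pi(UC')C''V=\int zhUV .
\]
The right sides are \eqref{cor} for the sewn region. Indeed, in the first case
two components and two circles merge. In the second, one circle splits in two.
In the third, two circles merge and the genus rises by one.

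For (ii) with $p\neq q$, Lemma~\ref{corner} turns the insertion into one of
type (i), immediately preceded by the letter $r_S^\dagger(xy)$ of the new
corner. If $p=q$, the letter of $p$ becomes the central element $z_S$, while
the genus and the number of circles do not change.
\end{proof}

\subsection{The correlator of an arc graph}

Let $\Gamma$ be of Sullivan type $(I,O)$, with $n_w+1$ arcs at $w\in I$. Cut
its surface along the arcs and keep the corners and punctures. Declare plain
the marked point of each closed window and one point in each inner gap of an
\emph{in} window. This gives a region $R(\Gamma)$.

The slots on an in window $w$ correspond to the factors of $B_{n_w}(w)$, with
the $j$th arc between the slots $j$ and $j+1$. The slots on an out window $v$
correspond to the factors of $B_0(v)$. Dualizing the slots of the in windows by
the pairings turns $\la R(\Gamma)\ra$ into a map
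\[
Z(\Gamma):B_0(O)\to\bigotimes_{w\in I}B_{n_w}(w).
\]

\begin{lem}\label{simplicial}
$Z(s_j^w\Gamma)=s_j^wZ(\Gamma)$ and $Z(d^w_j\Gamma)=d^w_jZ(\Gamma)$.
\end{lem}

\begin{proof}
Doubling an arc adds a disc with one plain slot. Its correlator $\int a$
dualizes to $1$.

For the faces, note that $\int acc'=\int C'ac\cdot\int C''c'$. Thus pairing
$d_j^wZ(\Gamma)$ with $a$ in the merged factor amounts to filling slot $j$ with
$C'a$ and slot $j+1$ with $C''$. Since $w$ is directed against the boundary
orientation, $C'$ and $C''$ stand next to the two sides of the $j$th arc. By
Lemma~\ref{sew}(i), inserting them sews these two sides together. This produces
$R(d_j^w\Gamma)$, with $a$ in the merged slot.

If slot $j$ belongs to a corner, it is filled with $r_S(C')a$ instead. If slot
$j+1$ belongs to a corner, the two slots are filled with $C'$ and
$a\,r_T(C'')$. As $r_S^\dagger$ and $r_T^\dagger$ are bimodule maps, the
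Casimir factor can be taken out of the letter of the corner, on the side facing
the arc. The same argument then applies.
\end{proof}

\subsection{The correlator of a composite}

Let $\lambda$ be an $m$-shuffle for $\Gamma$, and let
$b\in\bigotimes_{v\in O}B_{m_v}(v)$. Define $Y_\lambda(b)$ as follows. Apply
$Z(\Gamma)$ to the end factors of $b$. Then insert the $j$th inner factor of
the window $v$ at the position of the arc $\lambda_v(j)$, keeping the order of
the factors assigned to the same arc. In other words, this factor goes into the
new gap $(v,j)$.

\begin{lem}\label{composite}
If $\Gamma'$ has $m_v+1$ arcs at each $v\in O$, then
$Z(\Gamma'\circ_\lambda\Gamma)=Y_\lambda\, Z(\Gamma')$.
\end{lem}

\begin{proof}
In $R(\Gamma)\sqcup R(\Gamma')$, sew each end slot of each $v\in O$ to its
counterpart, and call the result $R$. By Lemma~\ref{sew}, $Y_\lambda Z(\Gamma')$
is the dualized correlator of $R$, with the slot of the $j$th inner gap of
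$\Gamma'$ at $v$ placed in position $(v,j)$. So it is enough to identify $R$
with $R(\Gamma'\circ_\lambda\Gamma)$, respecting the slots.

Copying arcs adds one rectangle between any two consecutive copies. Suppose $v$
is active in $\Gamma$. After the copying, the arcs cut the two copies of $v$
into corresponding pieces. Identifying the pieces at the marked points is the
sewing that defines $R$. Every other piece is an old inner gap of exactly one
of the two graphs, and it faces a new rectangle of the other. Attaching a
rectangle along one side does not change the homeomorphism type. If the old gap
belongs to $\Gamma'$, its slot moves to the far side of the rectangle, which is
the gap $(v,j)$. If it belongs to $\Gamma$, there is no slot to move.

Suppose $v$ is inactive in $\Gamma$. Widen the single arc of $\Gamma'$ at $v$
to a strip with foot $J\subset v$. Identifying the two copies of $v\setminus J$
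is the sewing that defines $R$. Erasing the arc means putting the strip back.
This attaches a disc along one boundary interval, made up of $J$ and the two
long sides of the strip. The interval contains no slot, so again the region is
unchanged.
\end{proof}

\section{Open/closed string topology}\label{action}

\subsection{The action}

For a cell $[\Gamma]\in\calS(I,O)$ and $b\in\bB(O)$ of multidegree $m$, define
\begin{equation}\label{op}
b\cdot[\Gamma]=\sum_{\lambda}\epsilon(\lambda)\,Y_\lambda(b)\ \in\ \bB(I),
\end{equation}
summed over the $m$-shuffles for $\Gamma$. This is well defined on the
normalized complexes, since inner factors of $b$ remain inner.

Adjoin a brane $\star$ with $A_\star=A$ and $r_\star=\id$. This only enlarges
the PROP and leaves \eqref{op} unchanged on the old cells, so we may assume
$\star\in\calB$. Consider the complexes of cells decorated at their out windows,
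\[
M(I)=\bigoplus_P B_0(P)\ot\calS(I,P),
\]
where $P$ runs over all lists of colors and $B_0(P)$ has chain degree zero. By
Theorem~\ref{main}(a), the rule $(x\ot c')\cdot c=x\ot(c'\circ c)$ makes $M$ a
right dg-module over $\calS$. Disjoint union gives products
$M(I_1)\ot M(I_2)\to M(I_1\sqcup I_2)$. Define
\[
Z:M(I)\to\bB(I),\qquad Z(x\ot[\Gamma])=Z(\Gamma)(x).
\]

\begin{prop}\label{quotient}
$Z$ is a surjective chain map. It takes disjoint unions to tensor products, and
$Z(\xi\cdot c)=Z(\xi)\cdot c$ for all $\xi\in M(O)$ and $c\in\calS(I,O)$.
\end{prop}

\begin{proof}
By Lemma~\ref{simplicial}, $Z$ is a chain map, and $Z(\Gamma)$ vanishes in
$\bB(I)$ if $\Gamma$ is not reduced. It is multiplicative because correlators
are products over components. Lemmas~\ref{cells} and~\ref{composite} give
\[
Z\big(x\ot([\Gamma']\circ[\Gamma])\big)
=\sum_\lambda\epsilon(\lambda)\,Z(\Gamma'\circ_\lambda\Gamma)(x)
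=\sum_\lambda\epsilon(\lambda)\,Y_\lambda Z(\Gamma')(x)
=Z(x\ot[\Gamma'])\cdot[\Gamma].
\]

By multiplicativity it suffices to prove surjectivity for a single window $w$.
If $w$ is closed, take an annulus with $w$ on one circle and $n+1$ corners
labelled $\star$ on the other. If $w$ has color $(S,T)$, take a disc whose
boundary consists of $w$ and a second interval containing $n$ corners labelled
$\star$. In both cases there are $n+1$ further windows. Declare them to be out
windows, and join each of them to $w$ by one arc.

This graph $\Gamma$ is reduced. Each component of $R(\Gamma)$ is a disc
containing one slot of $w$. For a plain slot the correlator of the disc is
$\int axy$, where $x,y$ are the entries of a corner labelled $\star$. For an
end slot of an open window it is the pairing of $A_S$ or of $A_T$. So
$Z(\Gamma)$ is a tensor product of multiplication maps $A\ot A\to A$ and
identity maps, and it maps onto $B_n(w)$.
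\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Write $b=Z(\xi)$ and $b_i=Z(\xi_i)$. Applying $Z$ to the corresponding
identities in $M$ gives
\begin{gather*}
(b\cdot c')\cdot c=b\cdot(c'\circ c),\qquad
d(b\cdot c)=(db)\cdot c+(-1)^{|b|}\,b\cdot\partial c,\\
(b_1\ot b_2)\cdot(c_1\sqcup c_2)=(-1)^{|b_2||c_1|}\,
(b_1\cdot c_1)\ot(b_2\cdot c_2),
\end{gather*}
where $|\cdot|$ is the chain degree. A permutation of identity graphs has a
single $m$-shuffle, and by \eqref{op} it acts as the corresponding symmetry of
the tensor product. Thus \eqref{op} is a right action of the dg-PROP $\calS$.
Its dual is the required action on Hochschild cochains.

It remains to compare with \cite{K}. If $A$ is commutative, then $\pi(a)=ea$
and $h=e^2$. Since $2g+b-1=1-\chi(R)$, formula \eqref{cor} becomes
\[
\la R\ra=\int e^{1-\chi(R)}\prod(\text{letters})\prod_p
r^\dagger_{\beta(p)}(e_{\beta(p)}),
\]
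which is the correlator of a complementary region in \cite[Section~5.1]{K}. A
shuffle is the same thing as the discrete weighting
$a\mapsto1+|\lambda^{-1}(a)|$. Pairing $Y_\lambda(b)$ with elements on the in
windows gives $\la R(\Gamma)\ra$ times one pairing of two elements of $A$ for
each new rectangle. The inner gaps of $\Gamma$ at the out windows have no
slots, which is the same as decorating them by $1$. This is the definition of
$Y^{\rm i/o}$.
\end{proof}

\subsection{Examples}

Take the disc with in windows of colors $(T,S)$ and $(S,U)$, an out window of
color $(T,U)$, and one arc from each in window. This $0$-cell acts by
\[
x\ot b_1\ot\dots\ot b_m\ot y\mapsto\sum_{j=0}^m
(x\ot b_1\ot\dots\ot b_j\ot C_S')\ot(C_S''\ot b_{j+1}\ot\dots\ot b_m\ot y).
\]
The dual map is the open string product of \cite{K}.

Next take the annulus with two closed windows and two arcs which separate the
two marked points. This $1$-cell $\Gamma_\Delta$ acts by
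\[
b_0\ot\dots\ot b_m\mapsto\sum_{j=0}^m(-1)^{jm}\,
1\ot b_{j+1}\ot\dots\ot b_m\ot b_0\ot\dots\ot b_j ,
\]
which is $(-1)^m$ times Connes' operator.

\begin{rmk}\label{unnormalized}
Formula \eqref{op} does not define an action if the open complexes are left
unnormalized. To see this, change the in window of $\Gamma_\Delta$ into an open
one by labelling its marked point $S$, and call the resulting graph $\Gamma$.
Both shuffles of $\Gamma_\Delta$ with $\Gamma$ produce parallel arcs, so
$[\Gamma_\Delta]\circ[\Gamma]=0$. However, the composite of the two formulas
sends $b_0$ to $\pm C_S'\ot(1\ot b_0-b_0\ot1)\ot C_S''$, which in general
vanishes only after normalization.

The unnormalized complexes nevertheless carry an action. Each of them splits
naturally as the direct sum of the normalized complex and an acyclic complex
\cite[8.3.7, 8.3.8]{We}. Extend all operations by zero on the acyclic summands.
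This respects differentials, compositions, disjoint unions and reindexing. It
is therefore an action in the sense of \cite{K}, whose PROPs have no unit
axiom. The identity graphs act by the projections onto the normalized summands.
\end{rmk}

\section{Outlook}

The condition $A_S=0$ for $|S|\geq2$ was not used above. As long as only
windows of equal color are glued, Theorem~\ref{main} holds for any family of
Frobenius algebras $A_S$ with unital algebra maps $A\to A_S$.

As in \cite{K}, our pairings are even. Odd pairings should require twisting the
cellular chains by a local system. We have not treated the moduli space action
or the action of general discretely weighted graphs, which are Theorems~2
and~3 of \cite{K}. It would be interesting to know whether the former also
descends along a quotient map.

\appendix
\section{Conventions for PROPs}

A \emph{colored dg-PROP} is a symmetric monoidal dg-category whose objects are
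the finite lists of colors, with concatenation as product. An \emph{action} is
a symmetric monoidal dg-functor to complexes. A \emph{topological quasi-PROP}
has continuous compositions, disjoint unions and reindexings satisfying the
PROP axioms without units, except that composition need only be associative up
to homotopy. Three variants occur in \cite{K}, and all are covered by the
proofs above.

\emph{Partial gluings.} One may glue only the open windows, or only the closed
ones. This is a full composition after identity graphs have been added at the
windows which are not glued. In $\wSull$, an identity added at an unglued in
window is given the weight of that window.

\emph{Unequal labels.} One may glue open windows of different colors, taking
the union of the labels at identified corners. The composite of the
corresponding operations is then defined to be zero. Section~\ref{geo} makes no
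use of the labels and applies unchanged. Such a gluing creates a corner or a
puncture whose label has at least two elements. For a basic $\calB$-Frobenius
algebra, all correlators of the composite therefore vanish, as required.

\emph{Named punctures.} Our homeomorphisms may permute punctures with the same
label, because gluing creates punctures which have no preferred names. If names
are kept, as for the pure mapping class group, Section~\ref{geo} again applies
unchanged. Forgetting the names is cellular and commutes with gluing, so the
action pulls back.

\begin{thebibliography}{99}

\bibitem{BSZ}
Barkan S., Steinebrunner J., Zhang A.Y., Open 2D TFTs admit initial open-closed
extensions, arXiv:2509.02553.

\bibitem{CS}
Chas M., Sullivan D., String topology, math.GT/9911159.

\bibitem{Kc}
Kaufmann R.M., On spineless cacti, Deligne's conjecture and Connes--Kreimer's
Hopf algebra, \emph{Topology} \textbf{46} (2007), 39--88.

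\bibitem{K1}
Kaufmann R.M., Moduli space actions on the Hochschild co-chains of a Frobenius
algebra. I.~Cell operads, \emph{J. Noncommut. Geom.} \textbf{1} (2007), 333--384.

\bibitem{K2}
Kaufmann R.M., Moduli space actions on the Hochschild co-chains of a Frobenius
algebra. II.~Correlators, \emph{J. Noncommut. Geom.} \textbf{2} (2008), 283--332.

\bibitem{K}
Kaufmann R.M., Open/closed string topology and moduli space actions via
open/closed Hochschild actions, \emph{SIGMA} \textbf{6} (2010), 036,
arXiv:0910.5929.

\bibitem{K22}
Kaufmann R.M., A detailed look on actions on Hochschild complexes especially
the degree 1 coproduct and actions on loop spaces, \emph{J. Noncommut. Geom.}
\textbf{16} (2022), 677--716.

\bibitem{KP}
Kaufmann R.M., Penner R.C., Closed/open string diagrammatics,
\emph{Nuclear Phys.~B} \textbf{748} (2006), 335--379.

\bibitem{KR}
Kong L., Runkel I., Cardy algebras and sewing constraints.~I,
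\emph{Comm. Math. Phys.} \textbf{292} (2009), 871--912, arXiv:0807.3356.

\bibitem{LP}
Lauda A.D., Pfeiffer H., Open-closed strings: two-dimensional extended TQFTs
and Frobenius algebras, \emph{Topology Appl.} \textbf{155} (2008), 623--666.

\bibitem{MS}
McClure J.E., Smith J.H., A solution of Deligne's Hochschild cohomology
conjecture, in Recent Progress in Homotopy Theory, \emph{Contemp. Math.},
Vol.~293, Amer. Math. Soc., Providence, RI, 2002, 153--193.

\bibitem{TZ}
Tradler T., Zeinalian M., On the cyclic Deligne conjecture,
\emph{J. Pure Appl. Algebra} \textbf{204} (2006), 280--299.

\bibitem{WW}
Wahl N., Westerland C., Hochschild homology of structured algebras,
\emph{Adv. Math.} \textbf{288} (2016), 240--307.

\bibitem{We}
Weibel C.A., An introduction to homological algebra, Cambridge University
Press, Cambridge, 1994.

\end{thebibliography}
\end{document}
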